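# A symmetric cutoff proof of well-posedness for fully super-linear McKean–Vlasov equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, dos Reis and Stockinger proved well-posedness for McKean–Vlasov equations whose drift and diffusion grow super-linearly in both state and law. We give a short proof. Multiplying the two-body coefficients by a symmetric cutoff makes them bounded and Lipschitz, and preserves the cancellation between two particles. One pointwise inequality then bounds the moments of the approximations and shows that they are Cauchy on the whole time interval. A separate argument removes the authors' "additional symmetry" hypothesis.

## 1. Statement and previous work

Let $W$ be an $l$-dimensional Brownian motion, independent of $X_0$. Consider in $\mathbb R^d$ the equation
$$
dX_t=B(t,X_t,\mu_t)\,dt+\Sigma(t,X_t,\mu_t)\,dW_t,\qquad \mu_t=\operatorname{Law}(X_t), \tag{1}
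$$
where
$$
B(t,x,\mu)=a(t,x,\mu)+(f*\mu)(x),\qquad \Sigma(t,x,\mu)=\sigma(t,x,\mu)+(g*\mu)(x).
$$
Write $\mathcal W_p$ for the Wasserstein distance on the space $\mathcal P_p$ of laws with finite $p$-th moment, and $\|\cdot\|_p$ for the $L^p(\Omega)$ norm.

Fix $q\ge0$ and $m>2q+2$. The coefficients are measurable. The following conditions are stated for all $t\ge0$, $x,y\in\mathbb R^d$ and $\mu,\nu\in\mathcal P_2$. All constants are nonnegative, except possibly $L_1$.

**(A1)** $\langle x-y,a(t,x,\mu)-a(t,y,\nu)\rangle+2(m-1)|\sigma(t,x,\mu)-\sigma(t,y,\nu)|^2\le L_1|x-y|^2+L_2\mathcal W_2(\mu,\nu)^2$.

**(A2)** $f$ is odd, and $\langle x-y,f(x)-f(y)\rangle+2(m-1)|g(x)-g(y)|^2\le L_f|x-y|^2$.

**(A3)** Each $\phi\in\{a,\sigma,f,g\}$ satisfies $|\phi(t,0,\delta_0)|\le L$ and
$$|\phi(t,x,\mu)-\phi(t,y,\nu)|\le L(1+|x|+|y|)^q|x-y|+L\,\mathcal W_2(\mu,\nu).$$

**(S)** $(|x|^{p-2}-|y|^{p-2})\langle x+y,f(x-y)\rangle\le L_S(|x|^p+|y|^p)$ for $2<p\le m$.

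Assumption 2.1 of [1] implies these conditions, with $a=b+u$ and $g=f_\sigma$. Condition (S) is its "additional symmetry".

A *solution* on $[0,T]$ is a continuous adapted process satisfying (1) with $\sup_{t\le T}\|X_t\|_m<\infty$. The remark at the end of §2 shows that this moment requirement follows from a much weaker one.

**Theorem 1** ([1, Theorem 2.5]). *Assume (A1)–(A3) and (S), and let $X_0\in L^m$. For every $T$, equation (1) has a unique strong solution on $[0,T]$, and*
$$
\sup_{t\le T}E|X_t|^p\le Ce^{CT}(1+E|X_0|^p),\qquad 2\le p\le m,
$$
*where $C$ does not depend on $T$ or $X_0$.*

### Previous proofs

Kumar, Neelima, Reisinger and Stockinger [2] treated the case $f=g=0$. Adams et al. [3] treated $g=0$ with Lipschitz $\sigma$.

The proof of Theorem 1 in [1] uses [2] to define a map on a weighted space of coefficient functions. It finds an invariant ball and proves a contraction estimate for short times. It then proves an a priori moment bound and continues the solution interval by interval.

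The preprint of Soni et al. [4, Theorem 2.1] uses the same kind of fixed point on all of $[0,T]$. It states a result that assumes neither (S) nor oddness. In that generality the statement fails, as the example in §3 shows.

Other recent criteria use compactness and a passage from weak to strong solutions [5, 6], or require the diffusion to be Lipschitz in the law [7].

### What is new

Section 2 is a complete proof of Theorem 1. It needs no function-space fixed point, continuation in time, compactness, or earlier result on super-linear equations. Beyond basic stochastic calculus, it uses only this textbook fact.

> **Lipschitz case** [8, Theorem 4.21]. A McKean–Vlasov equation with $X_0\in L^2$ has a unique strong solution if its coefficients are measurable, bounded, and Lipschitz in $(x,\mu)\in\mathbb R^d\times(\mathcal P_2,\mathcal W_2)$, uniformly in time.

The later sections are supplements and are not needed for Theorem 1. Section 3 answers the question left open in [1, Remark 2.6].

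**Theorem 2.** *Theorem 1 holds without (S).*

Section 4 derives the ergodicity, propagation of chaos and numerical convergence rate of [1] from the same inequalities.

Symmetrising an odd kernel is standard for granular media equations [9], and its use with (S) is due to [1]. Using monotonicity to show that approximate solutions are Cauchy is also classical; see Krylov [10]. The simplification comes from choosing an approximation compatible with both ideas.

## 2. Proof of Theorem 1

In §§2–3, $C$ depends only on the constants in the assumptions. Define the following functions of $(t,x,y,\mu)$:
$$
\beta=a(t,x,\mu)+f(x-y),\qquad \gamma=\sigma(t,x,\mu)+g(x-y),\qquad r=1+|x|+|y|+\mathcal W_2(\mu,\delta_0).
$$
By (A3), $|\beta|+|\gamma|\le Cr^{q+1}$.

A prime denotes an independent copy, and $E'$ integrates over that copy. For a random vector $X$ with law $\mu$, we suppress $t$ and write
$$
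F[X]=(B[X],\Sigma[X])=E'\big[(\beta,\gamma)(t,X,X',\mu)\big].
$$
These are the coefficients in (1). By (A3) and Hölder's inequality,
$$
\|F[X]-F[Y]\|_2\le C\big(1+\|X\|_{2q+2}+\|Y\|_{2q+2}\big)^q\,\|X-Y\|_{2q+2}. \tag{2}
$$

### Step 1. One inequality

Let $\Delta$ denote the value at $(t,x,y,\mu)$ minus the value at $(t,\bar x,\bar y,\nu)$. Put $z=x-\bar x$ and $w=y-\bar y$. Then
$$
\langle z,\Delta\beta\rangle+\tfrac23(m-1)|\Delta\gamma|^2
\le L_1|z|^2+L_2\mathcal W_2(\mu,\nu)^2+\tfrac{L_f}2|z-w|^2+\tfrac12\langle z+w,\Delta f\rangle. \tag{3}
$$
To see this, add (A1) to one half of (A2), the latter taken at the points $x-y$ and $\bar x-\bar y$. Then use $z=\frac12(z-w)+\frac12(z+w)$ and $\frac23|\Delta\gamma|^2\le2|\Delta\sigma|^2+|\Delta g|^2$.

We use (3) in two ways. First, let $X,Y\in L^m$, and let $(X',Y')$ be an independent copy of the pair $(X,Y)$. Take $(x,y,\bar x,\bar y)=(X,X',Y,Y')$, with $\mu,\nu$ the laws of $X,Y$. The last term in (3) is integrable and changes sign when the two pairs are exchanged, so it has mean zero. Also $\frac12E|z-w|^2\le E|z|^2$ and $\mathcal W_2(\mu,\nu)^2\le E|z|^2$. With $\lambda=L_1+L_2+L_f$, Jensen's inequality and $m>2$ give
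$$
2E\langle X-Y,B[X]-B[Y]\rangle+\tfrac43\|\Sigma[X]-\Sigma[Y]\|_2^2\le2\lambda\|X-Y\|_2^2. \tag{4}
$$

Second, take $(\bar x,\bar y,\nu)=(0,0,\delta_0)$ in (3). Since $|v+v_0|^2\le\frac43|v|^2+4|v_0|^2$, we obtain
$$
\langle x,\beta\rangle+\tfrac{m-1}2|\gamma|^2\le Cr^2+\tfrac12\langle x+y,f(x-y)\rangle. \tag{5}
$$

### Step 2. Cut off symmetrically

Put
$$
\theta_n=(1-r/n)^+ .
$$
This function is Lipschitz, symmetric in $(x,y)$, and zero outside $\{r\le n\}$. On that set $\beta$ and $\gamma$ are bounded and Lipschitz in $(x,y,\mu)$. Hence $\theta_n\beta$ and $\theta_n\gamma$ are bounded and globally Lipschitz. By coupling, their integrals against $\mu(dy)$ are bounded and Lipschitz in $(x,\mu)$.

The Lipschitz case therefore gives a strong solution on $[0,T]$ of
$$
dX^n_t=E'[\theta_n\beta]\,dt+E'[\theta_n\gamma]\,dW_t,\qquad X^n_0=X_0,
$$
where the integrands are evaluated at $(t,X^n_t,(X^n_t)',\operatorname{Law}X^n_t)$.

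Fix $p\in[2,m]$ and abbreviate $X=X^n_t$. The coefficients are bounded, so $E\sup_{t\le T}|X^n_t|^m<\infty$, and the stochastic integral in Itô's formula for $|X|^p$ has mean zero. Using $|E'[\theta_n\gamma]|^2\le E'[\theta_n|\gamma|^2]$, we get
$$
\begin{aligned}
\frac d{dt}E|X|^p
&\le p\,E\Big[\theta_n|X|^{p-2}\Big(\langle X,\beta\rangle+\tfrac{m-1}2|\gamma|^2\Big)\Big]\\
&\le C\,Er^p+\tfrac p4E\Big[\theta_n\big(|X|^{p-2}-|X'|^{p-2}\big)\langle X+X',f(X-X')\rangle\Big]\\
&\le C(1+E|X|^p).
\end{aligned}\tag{6}
$$
The second line follows from (5) by exchanging $X$ and $X'$, which leaves $\theta_n$ unchanged. The term being symmetrised is bounded. The third line uses (S) when $p>2$; for $p=2$ that term vanishes. By Gronwall's lemma,
$$
\sup_n\sup_{t\le T}E|X^n_t|^p\le e^{CT}(1+E|X_0|^p). \tag{7}
$$

It follows that $X^n$ almost solves (1). Put $\delta=\min(1,m/2-q-1)>0$. Since $0\le1-\theta_n\le(r/n)^\delta$,
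$$
\big\|E'[\theta_n(\beta,\gamma)]-F[X^n_t]\big\|_2^2\le Cn^{-2\delta}Er^m\longrightarrow0, \tag{8}
$$
uniformly in $t\le T$.

### Step 3. Uniqueness and the Cauchy property

Suppose that $X,Y$ have bounded $m$-th moments and
$$
d(X_t-Y_t)=(B[X_t]-B[Y_t]+\xi_t)\,dt+(\Sigma[X_t]-\Sigma[Y_t]+\eta_t)\,dW_t,
$$
with $\xi,\eta\in L^2(dt\otimes P)$. All coefficients are square integrable by (2). Itô's formula and (4) give
$$
\frac d{dt}\|X_t-Y_t\|_2^2\le(2\lambda+1)\|X_t-Y_t\|_2^2+\|\xi_t\|_2^2+4\|\eta_t\|_2^2. \tag{9}
$$
For two solutions of (1) we have $\xi=\eta=0$, and Gronwall's lemma gives uniqueness. For $X^n$ and $X^k$, the errors $\xi,\eta$ tend to zero by (8). Thus $(X^n)$ is Cauchy for the norm $\sup_{t\le T}\|\cdot\|_2$.

### Step 4. The limit

By (7) and interpolation, $(X^n)$ is also Cauchy for $\sup_{t\le T}\|\cdot\|_{2q+2}$. By (2) and (8), its drift and diffusion coefficients are Cauchy in $L^2(dt\otimes P)$. Doob's inequality gives a limit $X$ in $L^2(\Omega;C([0,T];\mathbb R^d))$.

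Fatou's lemma transfers (7) to $X$. Interpolation and (2) then give $F[X^n]\to F[X]$ in $L^2(dt\otimes P)$, so $X$ satisfies (1). Like each $X^n$, it is adapted to the completed filtration of $(X_0,W)$, and its law depends only on the law of $X_0$. ∎

**Remark (the uniqueness class).** For fixed $(t,y,\mu)$, conditions (A1) and (A2) give
$$
\langle x-\bar x,\beta(x)-\beta(\bar x)\rangle+(m-1)|\gamma(x)-\gamma(\bar x)|^2\le C|x-\bar x|^2. \tag{10}
$$
By Jensen's inequality, $(B,\Sigma)$ also satisfies (10) for fixed $(t,\mu)$. Taking $\bar x=0$ yields
$$
\langle x,B\rangle+\tfrac{m-1}2|\Sigma|^2\le C(1+H)(1+|x|^2),\qquad H=|B(t,0,\mu)|+|\Sigma(t,0,\mu)|^2.
$$
By Itô's formula, stopping and Gronwall's lemma, any process satisfying (1) with $X_0\in L^m$ and $\int_0^TH(t,\mu_t)\,dt<\infty$ has bounded $m$-th moments. Uniqueness therefore holds in this larger class too.

## 3. Removing the additional symmetry

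We compare two independent solutions, as in [3, 9]. The obstacle noted in [1, Remark 2.6] is the super-linear diffusion. We handle it by keeping only the smaller of the two diffusion coefficients, which can be paired with the independent particle.

**Proof of Theorem 2.** Uniqueness did not use (S).

*Local existence.* Taking $\bar x=0$ in (10) gives
$$
\langle x,\beta\rangle+\tfrac{m-1}2|\gamma|^2\le C(r^2+|y|^{2q+2}).
$$
Insert this in the first line of (6). By independence, $v(t)=1+E|X^n_t|^m$ satisfies $\dot v\le Cv^2$. Hence $v\le2v(0)$ up to time $1/(2Cv(0))$, uniformly in $n$. This suffices for (8) and Steps 3–4, which give a solution on that interval.

It remains to prove the moment estimate for any solution on any interval $[0,T]$. The local construction can then be repeated with time steps bounded below.

*Second moments.* Write $B_t=B[X_t]$ and $\Sigma_t=\Sigma[X_t]$. The last term of (5) has mean zero at $(X_t,X_t')$, so
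$$
\frac d{dt}E|X_t|^2+(m-2)E|\Sigma_t|^2\le C(1+E|X_t|^2).
$$
Since $m>2$,
$$
\sup_{t\le T}E|X_t|^2+\int_0^TE|\Sigma_t|^2dt\le K^2:=Ce^{CT}(1+E|X_0|^2). \tag{11}
$$

*Higher moments.* Let $2<p\le m$. Take an independent copy $(X',W')$ of $(X,W)$ and put $Z=X-X'$. The Itô drift of $|Z|^p$ is at most
$$
p|Z|^{p-2}\Big(\langle Z,B-B'\rangle+\tfrac{p-1}2\big(|\Sigma|^2+|\Sigma'|^2\big)\Big).
$$
Now use
$$
|\Sigma|^2+|\Sigma'|^2\le2|\Sigma-\Sigma'|^2+3\min(|\Sigma|,|\Sigma'|)^2.
$$
The two copies have the same law, so (10) applies. The drift is therefore at most
$$
C\big(|Z|^p+|X|^{p-2}|\Sigma'|^2+|X'|^{p-2}|\Sigma|^2\big).
$$
Each of the two products has independent factors.

Put $M(t)=\sup_{s\le t}E|X_s|^p<\infty$. Jensen's inequality gives $\|X_t\|_p\le\|Z_t\|_p+K$. Localisation, Fatou's lemma and (11) now yield
$$
M(t)\le C\Big(M(0)+K^p+\int_0^tM(s)\,ds+M(t)^{1-2/p}K^2\Big).
$$
By Young's inequality, $CM(t)^{1-2/p}K^2\le\frac12M(t)+C'K^p$. Gronwall's lemma gives $M(T)\le Ce^{CT}(1+E|X_0|^p)$. ∎

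**Example (oddness cannot also be removed).** In dimension one take
$$
a=g=0,\qquad \sigma(\mu)=\int y\,\mu(dy),\qquad f(z)=\max(-z,0)^3,\qquad X_0=1.
$$
Apart from oddness, (A1)–(A3) hold with $q=2$ and any $m>6$. The hypotheses of [4, Theorem 2.1] also hold. We show that there is no solution on $[0,91]$.

Suppose there is one, and put $c_t=EX_t$ and $Z=X-X'$. Then
$$\dot c_t=\tfrac12E|Z_t|^3\ge\tfrac12(E|Z_t|)^3.$$
On $[s,t]$, the noise increment of $Z$ is a centred Gaussian of variance at least $2c_s^2(t-s)$. It is independent of the centred variable $Z_s$. The drift increment of each copy is nonnegative, with mean $c_t-c_s$. Hence
$$
E|Z_t|\ge c_s\sqrt{t-s}-2(c_t-c_s).
$$
Suppose $c_s=k^2$ for an integer $k\ge1$. While $c_t\le(k+1)^2$ we have $c_t-c_s\le3k$. So once $t-s\ge49/k^2$, we have $E|Z_t|\ge k$ and $\dot c_t\ge k^3/2$. Thus $c$ passes from $k^2$ to $(k+1)^2$ within time $55/k^2$. Since $\sum_k55/k^2<91$, the mean is unbounded on $[0,91]$, a contradiction.

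## 4. Ergodicity, particles and the split-step scheme

Assume (A1)–(A3) and (S) again. In the notation of [1], we may take
$$L_1=L^{(2)}_{(b)}+L^{(1)}_{(u\sigma)},\quad L_2=L^{(3)}_{(b)}+L^{(2)}_{(u\sigma)},\quad L_f=L^{(1),+}_{(f)},\quad L_S=L^{(3)}_{(f)}.$$

### 4.1. Ergodicity ([1, Theorem 2.9])

Let $2q+2<\ell\le m$. The assumptions remain true with $\ell$ in place of $m$, so (1) defines a flow $P_t$ on $\mathcal P_\ell$. Itô's formula and (4), with optimally coupled initial values, give
$$
\mathcal W_2(P_t\mu,P_t\nu)\le e^{\lambda t}\mathcal W_2(\mu,\nu). \tag{12}
$$
Since $2\lambda$ is at most the constant $\rho_2$ of [1], this implies the contraction estimate there, without its factor $3$.

As in [1], suppose also that, with $K_1,K_3\ge0$,
$$
\langle x,a\rangle+(m-1)|\sigma|^2\le K_1+K_2|x|^2+K_3\mathcal W_2(\mu,\delta_0)^2.
$$
In (5), we may then replace $Cr^2$ by this right-hand side plus $\frac{L_f}2|x-y|^2$. Set
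$$\rho(p)=p(K_2+K_3+2L_f+L_S/2)+(p-2)/p.$$
By the Hölder and Young inequalities, (6) becomes
$$
\frac d{dt}E|X^n_t|^p\le\rho(p)E|X^n_t|^p+C+p|K_2|\,E\big[(1-\theta_n)|X^n_t|^p\big].
$$
For $p<\ell$, the last term tends to zero uniformly on $[0,T]$, as in (8). Integrate, let $n\to\infty$, and then let $p\uparrow\ell$:
$$
E|X_t|^\ell\le e^{\rho(\ell)t}E|X_0|^\ell+C\int_0^te^{\rho(\ell)s}ds. \tag{13}
$$

Now suppose that the coefficients do not depend on time and that $\lambda,\rho(\ell)<0$. The set $\{\mu:\int|x|^\ell d\mu\le C/|\rho(\ell)|\}$ is $\mathcal W_2$-complete by Fatou's lemma and invariant by (13). The maps $P_t$, $t>0$, are commuting strict contractions of this set, so they have a common fixed point $\bar\mu$.

By (12), $P_t\nu\to\bar\mu$ exponentially in $\mathcal W_2$ whenever $\nu$ has a moment of order greater than $2q+2$. In particular, $\bar\mu$ is the only invariant law in that class. For $\nu\in\mathcal P_\ell$, interpolation with (13) gives convergence in $\mathcal W_p$ for every $p<\ell$.

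### 4.2. Propagation of chaos ([1, Theorem 2.8])

From here on, $C$ may depend on $T$, $d$ and $\|X_0\|_m$, but not on the number $N$ of particles or the step size.

Regard $x\in(\mathbb R^d)^N$ as a random variable on $\{1,\dots,N\}$ with uniform probability. Its law is its empirical measure. The particle system, with i.i.d. data $(X_0^i,W^i)$, is then
$$
dX^i_t=B[X_t]^i\,dt+\Sigma[X_t]^i\,dW^i_t.
$$
Inequality (4) holds pathwise, with averages over $i$ in place of expectations.

The coefficients are locally Lipschitz. The computation (6), with no cutoff and with averages over pairs $(i,j)$, bounds the drift of $U=N^{-1}\sum_i|X^i|^p$ by $C(1+U)$. So the system has a unique global solution. By exchangeability, each particle satisfies (7), uniformly in $N$.

Let $Y^i$ solve (1) with data $(X_0^i,W^i)$, and let $\mu^N_t$ be the empirical measure of these independent solutions. They solve the particle system up to errors of mean square at most
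$$C\big(E\mathcal W_2(\mu^N_t,\mu_t)^2+N^{-1}\big).$$
The first term accounts for $a$ and $\sigma$. For the second, note that given $Y^i_t$, the convolution errors indexed by $j\ne i$ are independent and centred. Thus (9) gives
$$
\sup_{t\le T}E|X^i_t-Y^i_t|^2\le C\Big(N^{-1}+\sup_{t\le T}E\mathcal W_2(\mu^N_t,\mu_t)^2\Big).
$$
For laws with bounded moments of order $m>4$, [11, Theorem 1] bounds the last supremum by $CN^{-1/2}$ if $d<4$, by $CN^{-1/2}\log(1+N)$ if $d=4$, and by $CN^{-2/d}$ if $d>4$. These rates imply those of [1].

### 4.3. The split-step scheme ([1, Theorem 2.19(3)])

As in [1], let $m>4q+4$ and $a=b+u$. Here $b$ is Lipschitz, $u$ does not depend on time, and $b,\sigma$ are uniformly $\frac12$-Hölder in time. Put $V=B-b$. Then $(V,\Sigma)$ satisfies (4) with constant $\lambda_0=L^{(1)}_{(u\sigma)}+L^{(2)}_{(u\sigma)}+L_f$.

Let $h\le h_0\le1$ with $2\lambda_0h_0<1$, which covers the step sizes of [1]. With $t_k=kh$ and $\hat X_0=X_0$, the scheme for the particle system is
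$$
Y_k=\hat X_k+hV[Y_k],\qquad \hat X_{k+1}=Y_k+hb[Y_k]+\Sigma[Y_k]\Delta W_k.
$$
It is well defined because $y\mapsto y-hV[y]$ is continuous and strongly monotone, hence bijective.

We use residuals of the exact solution, as in the backward Euler analysis of [12]. Norms now include the average over particles. Put $e_k=X_{t_k}-Y_k$, and let $\Delta V_k,\Delta b_k,\Delta\Sigma_k$ be the corresponding differences of coefficients. Define
$$
\varepsilon_k=X_{t_k}-hV[X_{t_k}]-\hat X_k=e_k-h\Delta V_k.
$$
Expanding the square and applying (4) pathwise gives
$$
(1-2\lambda_0h)\|e_k\|_2^2+\tfrac43h\|\Delta\Sigma_k\|_2^2\le\|\varepsilon_k\|_2^2. \tag{14}
$$
Moreover, $\varepsilon_{k+1}=e_k+h\Delta b_k+\Delta\Sigma_k\Delta W_k+Q_k+R_k$, where
$$
Q_k=\int_{t_k}^{t_{k+1}}(\Sigma[X_s]-\Sigma[X_{t_k}])\,dW_s,
$$
$$
R_k=\int_{t_k}^{t_{k+1}}\big(V[X_s]-V[X_{t_{k+1}}]+b[X_s]-b[X_{t_k}]\big)\,ds.
$$
The coefficients along $X$ are bounded in $L^4$, so $\|X_t-X_s\|_4\le C|t-s|^{1/2}$. By (A3) and Cauchy–Schwarz, they are $\frac12$-Hölder in $L^2$. Hence $\|Q_k\|_2^2\le Ch^2$ and $\|R_k\|_2^2\le Ch^3$. Orthogonality of martingale increments and (14) give
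$$
\begin{aligned}
\|\varepsilon_{k+1}\|_2^2&\le(1+h)\Big(\|e_k+h\Delta b_k\|_2^2+\tfrac43h\|\Delta\Sigma_k\|_2^2+4\|Q_k\|_2^2\Big)+(1+h^{-1})\|R_k\|_2^2\\
&\le(1+Ch)\|\varepsilon_k\|_2^2+Ch^2.
\end{aligned}
$$
Since $\|\varepsilon_0\|_2\le Ch$, we get $\|\varepsilon_k\|_2^2\le Ch$. Therefore $\|X_{t_k}-\hat X_k\|_2^2\le Ch$. By (14), also $\|e_k\|_2^2\le Ch$ and $\|b[Y_k]\|_2+\|\Sigma[Y_k]\|_2\le C$.

On $[t_k,t_{k+1}]$, the continuous extension $\hat X_t$ of [1] is a convex combination of $\hat X_k$ and $Y_k$, plus $(t-t_k)b[Y_k]+\Sigma[Y_k](W_t-W_{t_k})$. The preceding bounds and exchangeability give
$$
\sup_i\sup_{t\le T}E|X^i_t-\hat X^i_t|^2\le Ch.
$$
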